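# Asynchronous programs without Parikh's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganty and Majumdar proved that safety, boundedness and termination of finite-data asynchronous programs are EXPSPACE-complete. They also proved that configuration reachability, fair termination and fair starvation are polynomial-time equivalent to Petri net reachability. Their proof centres on a Petri net gadget that simulates a recursive handler and detects when it has finished. We give a short proof of all six results by showing that this detection is unnecessary: unfinished work can stay in the net and be completed at any later time.

## 1. Introduction

An asynchronous program has a finite global state and a buffer of pending handlers. In each step, a scheduler removes one handler from the buffer and runs it to completion. The handler may recurse, change the global state, and post further handlers. Section 2 gives precise definitions.

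**Theorem** (Ganty and Majumdar [GM]). *For asynchronous programs:*

1. *Safety, boundedness and non-termination are EXPSPACE-complete.*
2. *Configuration reachability, fair non-termination and fair starvation are polynomial-time equivalent to Petri net reachability. In particular, they are decidable.*

### Previous proofs

Safety was shown decidable in [SV, JM], and termination in [CV]. The complexity results are from [GM].

That proof represents a handler by a context-free grammar and simulates the grammar by a net with one place per nonterminal [E]. Before the next handler starts, the net checks that all these places are empty. Petri nets have no zero test, so the check uses a strengthening of Parikh's theorem [EGKL]: up to the order of letters, every word of a grammar with $n$ nonterminals has a derivation with at most $n+1$ nonterminal occurrences at any time. A budget place then implements the test. Fairness is handled through Yen's path logic and its reduction to reachability [AH].

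Later work reuses this gadget [KO], or uses [GM] as a subroutine to obtain decidability for more general handlers [MTZ]. A second route to the safety bound, described in [BGMTZ], uses succinct representations of downward closures. Downward closures do not preserve the three properties in part 2 [MTZ].

### What is new

The contribution is the proof. We omit the emptiness check and show, by a short induction, that the resulting net still has exactly the right finite runs between configurations (Lemma 1). To my knowledge, this argument has not previously been used to prove the theorem.

| Task | In [GM] | Here |
|---|---|---|
| Recursion | Bounded-index Parikh theorem and budget gadgets | Lemma 1, with a direct tree argument for plain termination |
| Fairness and starvation | Two path formulas and a general theorem on path logic | One lasso lemma and one explicit net construction |
| Lower bounds | Binary counter gadgets and several programs | Exchange transitions and one program with one variant |

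We use Dickson's lemma: every infinite sequence in $\mathbb N^n$ has an infinite nondecreasing subsequence. Our only other tools are the following facts about Petri nets, all of which [GM] also uses. Numbers are written in binary.

- **(F1)** Coverability and boundedness are EXPSPACE-complete [L, R].
- **(F2)** Reachability is decidable [M].
- **(F3)** One can decide in EXPSPACE whether some run fires transitions from a given set infinitely often [H, AH].

Fact (F3) is needed only for plain termination. To obtain it from [AH], add a place $p$ that counts firings from the given set. By Dickson's lemma, the question becomes whether $M_0\to^*M_1\to^*M_2$ for some $M_1\le M_2$ with $M_1(p)<M_2(p)$, which is an increasing path formula.

We do not treat the extension of the model by cancellation of handlers, which [GM] studies separately.

## 2. Definitions

We write multisets additively and identify a word with its multiset of letters when order is irrelevant.

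A *Petri net* has finitely many places, an initial marking (a multiset of places), and finitely many transitions $u\to v$. Such a transition takes a marking $K+u$ to $K+v$. A marking $M$ is *coverable* if some marking $\ge M$ is reachable. The net is *bounded* if it has finitely many reachable markings.

### Programs

A *program* consists of:

- finite sets $D$ of *states* and $\Sigma$ of *handlers*;
- a context-free grammar with nonterminals $V$, terminals $\Sigma$, and right-hand sides of length at most two;
- finitely many *rules* $d+a\to e+\alpha$, where $d,e\in D$, $a\in\Sigma$ and $\alpha\in(\Sigma\cup V)^*$;
- an initial configuration $c_0=d_0+m_0$.

A *configuration* is a multiset $d+m$, where $d\in D$ and $m\in\mathbb N^\Sigma$ is the *buffer* of *pending* handlers. Input buffers are written in binary. A rule $d+a\to e+\alpha$ allows the step
$$d+a+n\ \xrightarrow{a}\ e+m+n$$
for every buffer $n$ and every terminal word $m$ derived from $\alpha$. This step *dispatches* $a$. We write $b\xrightarrow{w}c$ for a sequence of steps that dispatches the word $w$. Steps are *monotone*: they remain valid if the same handlers are added to both sides.

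An infinite run is *fair* if every handler that is dispatched only finitely often is absent from infinitely many configurations. A handler's count decreases only when it is dispatched, so such a handler is in fact absent from some point on.

A run *starves* $\sigma\in\Sigma$ if, from some point on, $\sigma$ is always pending and is dispatched only when at least two copies are pending.

The six problems concern runs from $c_0$.

- *Safety:* is a given state reachable?
- *Boundedness:* is the size of reachable buffers bounded?
- *Configuration reachability:* is a given configuration reachable?
- *Non-termination:* is there an infinite run?
- *Fair non-termination:* is there a fair infinite run?
- *Fair starvation:* is there a fair infinite run that starves some handler?

### Agreement with the model of [GM]

In [GM], the grammar may also generate internal actions, and its productions have the forms $X\to YZ$, $X\to b$ and $X\to\varepsilon$. Each handler $a$ has a start symbol $X_a$. In place of rules, there is a finite automaton on $D$. Dispatching $a$ leads from $d$ to $e$ by choosing a word that is derived from $X_a$ and labels a path from $d$ to $e$. The handlers in that word are posted.

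The two presentations translate into each other in polynomial time, with the same step relation. In one direction, use the standard triple construction:

- $[dXe]\to[dYg][gZe]$ for each production $X\to YZ$ and all states $d,g,e$;
- $[dXe]\to b$ for each production $X\to b$ and each edge $d\xrightarrow{b}e$, erasing $b$ if it is internal;
- $[dXd]\to\varepsilon$ for each production $X\to\varepsilon$ and each state $d$.

A derivation tree from $[dXe]$ is a derivation tree from $X$ together with a path from $d$ to $e$ reading its yield. So the required rules are $d+a\to e+[dX_ae]$.

Conversely, give each rule $d+a\to e+\alpha$ its own internal action $i$, a production $X_a\to i\alpha$, and an edge $d\xrightarrow{i}e$. Let every handler label a loop at every state, and put the productions into the required form using fresh nonterminals.

### Trimming

Delete each nonterminal that derives no terminal word, along with the productions and rules that mention it. Then erase the nonterminals that derive only $\varepsilon$ from all right-hand sides, and drop their productions. The usual marking algorithms do this in polynomial time, and the step relation is unchanged. We may therefore assume:

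> **(T)** Every nonterminal derives a nonempty terminal word.

## 3. Finite runs

Let $N$ be the net with places $D\cup\Sigma\cup V$ and initial marking $c_0$ whose transitions are just the rules and the productions:
$$d+a\to e+\alpha\quad(\textit{dispatch of }a),\qquad\qquad X\to\beta\quad(\textit{expansion}).$$
Nothing forces $N$ to expand a nonterminal before the next dispatch. There is always exactly one state token, so a reachable marking is a configuration precisely when it contains no nonterminal.

Write $M\Rightarrow K$ if zero or more expansions lead from $M$ to $K$. Each expansion rewrites a single token, which gives two facts.

- For $m\in\mathbb N^\Sigma$, we have $\alpha\Rightarrow m$ exactly when $\alpha$ derives a word whose multiset of letters is $m$.
- Expansions *split*: if $M_1+M_2\Rightarrow K$, then $K=K_1+K_2$ with $M_1\Rightarrow K_1$ and $M_2\Rightarrow K_2$.

**Lemma 1.** *Let $b,c$ be configurations. The program has a run $b\xrightarrow{w}c$ if and only if $N$ has a firing sequence from $b$ that dispatches $w$ and ends in a marking $M$ with $M\Rightarrow c$.*

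*Proof.* Each program step is a dispatch followed by expansions. This proves "only if".

For "if", use induction on the length of the firing sequence, for all $c$ simultaneously. If the sequence is empty, then $M=b$ contains no nonterminal, so $c=b$. Otherwise, let $M^-$ be the marking before the last transition.

If that transition is an expansion, then $M^-\Rightarrow c$ and the induction hypothesis applies.

If it is a dispatch, write $w=va$, $M^-=d+a+K$ and $M=e+\alpha+K$. By splitting, $c=e+m+n$ with $\alpha\Rightarrow m$ and $K\Rightarrow n$. Hence $M^-\Rightarrow d+a+n$, and the induction hypothesis gives
$$b\xrightarrow{v}d+a+n\xrightarrow{a}e+m+n=c.\qquad\square$$

In particular, $N$ leads from $b$ to $c$ while dispatching $w$ exactly when the program does.

**Corollary 2.** *Configuration reachability reduces in polynomial time to Petri net reachability. Safety and boundedness are in EXPSPACE.*

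*Proof.* By Lemma 1, the program and $N$ reach the same configurations. By (T), every reachable marking $M$ of $N$ expands to a configuration with the same state and at least as many tokens as $M$. Thus the program reaches a state $d$ exactly when $N$ covers $d$, and it is bounded exactly when $N$ is. Apply (F1). $\square$

Lemma 1 does not extend to infinite runs. Take the rules $d+s\to d+X$ and $d+a\to d$, the productions $X\to aX\mid a$, and $c_0=d+s$. This program terminates, but $N$ can dispatch $a$ forever. We therefore treat fairness through finite witnesses.

## 4. Fair termination and starvation

Let $k\in\{0,1\}$. A *$k$-lasso* consists of a handler $\sigma$, configurations $b\le c$, and a word $w$ such that

- $b+k\sigma$ is reachable;
- $b\xrightarrow{w}c$;
- $w$ contains $\sigma$ and every handler pending in $c$.

For $k=1$, the extra copy of $\sigma$ is the instance that waits forever.

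**Lemma 3.** *A fair infinite run exists if and only if a $0$-lasso exists. A fair infinite run starving $\sigma$ exists if and only if a $1$-lasso with handler $\sigma$ exists.*

*Proof.* By definition, a run starves $\sigma$ exactly when some tail remains a valid sequence of steps after one copy of $\sigma$ is subtracted from each configuration.

Given a $k$-lasso, put $\Delta=c-b$. By monotonicity,
$$b+k\sigma+j\Delta\ \xrightarrow{w}\ b+k\sigma+(j+1)\Delta\qquad(j\ge0).$$
These segments form the tail of an infinite run. Consider a handler $a$ that does not occur in $w$. Its count cannot decrease from $b$ to $c$ and is zero in $c$, so it is zero throughout. Since also $a\ne\sigma$, it is absent from the whole tail. Hence the run is fair. If $k=1$, it starves $\sigma$.

Conversely, take a fair infinite run, and let $I$ be the set of handlers dispatched infinitely often. On some tail, only handlers in $I$ are pending. For $k=0$, choose any $\sigma\in I$. For $k=1$, the starved handler $\sigma$ lies in $I$; pass to a later tail from which one copy of $\sigma$ can be subtracted, and subtract it.

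By Dickson's lemma, the resulting tail has an infinite nondecreasing subsequence. Choose $b\le c$ in this subsequence far enough apart that every handler in $I$ is dispatched between them. $\square$

To find a lasso, we use the familiar device of saving a copy of $b$ and comparing it with $c$ at the end. Related reductions appear in [EL, MTZ].

The net $L_k$ has the places of $N$, a primed copy of these places, and additional places $\bar a$, $\hat a$ and $\langle d,\sigma\rangle$ for $a,\sigma\in\Sigma$ and $d\in D$. Barred places store the saved buffer. Hatted places record dispatches. The initial marking is $c_0$, and the transitions form four groups.

1. **Prefix.** The transitions of $N$.
2. **Copy.** For all $a,\sigma,d$:
$$a\to a'+\bar a,\qquad d+k\sigma\to d'+\langle d,\sigma\rangle.$$
3. **Loop.** The primed transitions of $N$, where each dispatch of $a'$ also produces $\hat a$.
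4. **Compare.** For all $a,\sigma,d$:
$$a'+\bar a+\hat a\to\hat a,\qquad a'+\hat a\to\hat a,\qquad d'+\langle d,\sigma\rangle+\hat\sigma\to0,\qquad \hat a\to0.$$

**Lemma 4.** *The empty marking is reachable in $L_k$ if and only if a $k$-lasso exists.*

*Proof.* Given a lasso, write $b=d+m$ and $c=d+n$. Use group 1 to reach $b+k\sigma$, and group 2 to turn this into $d'+m'+\bar m+\langle d,\sigma\rangle$. Simulate $b\xrightarrow{w}c$ in group 3. Then use the four kinds of transition in group 4 in the order listed: cancel $m'$ against $\bar m$, remove $(n-m)'$, remove the state, and discard the remaining hats.

Conversely, suppose a firing sequence reaches the empty marking. No transition produces a token in a place from which an earlier group consumes. So two adjacent firings whose groups are out of order can be swapped, and we may assume that the groups fire in the order 1, 2, 3, 4.

Only group 1 consumes unprimed nonterminals, so it leaves none. It therefore ends in a configuration, which the program reaches by Lemma 1. Group 2 must consume all of this configuration. So the configuration has the form $d+m+k\sigma$ and is replaced by $d'+m'+\bar m+\langle d,\sigma\rangle$.

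Only group 3 consumes primed nonterminals, so it too leaves none. By Lemma 1, it turns $d'+m'$ into $e'+n'$ for some program run $d+m\xrightarrow{w}e+n$. It marks $\hat a$ exactly when $a$ occurs in $w$.

Group 4 removes everything, and it never marks an empty place. Removing $\langle d,\sigma\rangle$ requires that $e=d$ and that $\sigma$ occurs in $w$. Removing $\bar m$ requires $m\le n$. Removing $n'$ requires that every handler in $n$ occurs in $w$. These are the conditions for a $k$-lasso. $\square$

Both $L_0$ and $L_1$ are computable in polynomial time. So fair non-termination and fair starvation each reduce to a single instance of Petri net reachability.

## 5. Plain termination

Here we need an EXPSPACE bound, so we cannot use reachability. We instead modify the expansions so that each dispatch has only finitely many descendants. The idea of collapsing strongly connected components comes from the computation of downward closures of context-free languages [C]. We prove everything we need directly.

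For grammar symbols $x,y$, write $x\succeq y$ if $x\Rightarrow y+K$ for some $K$. This is reachability in the graph that joins each nonterminal to the symbols on its right-hand sides. Write $X\sim Y$ if $X\succeq Y\succeq X$.

An *exit* of $X$ is the right-hand side $\beta$ of a production $Y\to\beta$ such that $Y\sim X$ and no nonterminal $Z$ in $\beta$ satisfies $Z\sim X$. Also define
$$\Pi(X)=\{a\in\Sigma:\ X\Rightarrow X+a+K\text{ for some }K\}.$$
This set is computable in polynomial time. Indeed, considering the lowest common ancestor of the leaves $X$ and $a$ shows that $a\in\Pi(X)$ exactly when some production $Y\to y+z$ satisfies $X\succeq Y$, $y\succeq X$ and $z\succeq a$.

A *shortcut* replaces $X$ by $\beta+p$, where $\beta$ is an exit of $X$ and $p$ is any finite multiset over $\Pi(X)$.

**Lemma 5.**

1. *If a shortcut replaces $X$ by $\beta+p$, then $X\Rightarrow\beta+p+K$ for some $K$.*
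2. *If $X\Rightarrow m\in\mathbb N^\Sigma$, then shortcuts lead from $X$ to $m$.*
3. *Every sequence of shortcuts from a finite multiset is finite.*

*Proof.* (1) Apply a derivation $X\Rightarrow X+a+K_a$ for each token $a$ of $p$. Then derive the nonterminal $Y$ that has the production $Y\to\beta$, and apply that production.

(2) Use induction on the size of a derivation tree. Choose a deepest node whose label $Y$ satisfies $Y\sim X$. Its children form an exit $\beta$ of $X$. Every terminal leaf outside its subtree lies in $\Pi(X)$, because $Y\succeq X$. One shortcut therefore produces these leaves together with $\beta$. Apply the induction hypothesis to the subtrees at the nonterminals of $\beta$.

(3) A shortcut replaces a nonterminal by terminals and at most two nonterminals that are strictly lower in the preorder $\succeq$. So the nonterminals descending from any one token form a binary tree of height at most $|V|$. $\square$

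Let $N^\circ$ be the net obtained from $N$ by replacing the expansions with the following transitions, using new places $(d,X)$:
$$d+X\to(d,X)+\beta,\qquad (d,X)\to(d,X)+a,\qquad (d,X)\to d.$$
Here $d\in D$, $X\in V$, $\beta$ is an exit of $X$, and $a\in\Pi(X)$. Thus $N^\circ$ borrows the state token while it performs one shortcut.

**Lemma 6.** *The program has an infinite run if and only if $N^\circ$ has a run with infinitely many dispatches.*

*Proof.* By Lemma 5(2), $N^\circ$ can simulate every program step. This proves "only if".

Conversely, take a run of $N^\circ$ with dispatches $d_{i-1}+a_i\to d_i+\alpha_i$ for $i=1,2,\dots$. The state token is always returned, so the run is a sequence of dispatches and completed shortcuts. Give the tokens identities, and assign each shortcut to the dispatch from which its nonterminal descends.

By Lemma 5(3), dispatch $i$ and its shortcuts produce a finite multiset $n_i$ of handlers in total. By Lemma 5(1) and (T), we have $\alpha_i\Rightarrow y_i$ for some $y_i\in\mathbb N^\Sigma$ with $y_i\ge n_i$.

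Let the program use the same sequence of rules, posting $y_i$ in step $i$. Its buffer before step $i$ is
$$m_0+\sum_{j<i}(y_j-a_j)\ \ge\ m_0+\sum_{j<i}(n_j-a_j).$$
The right-hand side contains all handler tokens that the net holds just before dispatch $i$. In particular, it contains $a_i$. So every step is enabled. $\square$

The net $N^\circ$ is computable in polynomial time. By (F3), non-termination is in EXPSPACE.

## 6. Lower bounds

Take a Petri net with initial marking $M_0$ and target marking $M_1$. For boundedness, the target is arbitrary.

### Removing binary numbers

Suppose all numbers in the instance are below $2^{\ell+1}$. Replace each place $p$ by places $p_0,\dots,p_\ell$, where a token in $p_i$ has the value of $2^i$ tokens in $p$. Add exchange transitions $2p_i\to p_{i+1}$ and $p_{i+1}\to2p_i$ for $i<\ell$. Rewrite $M_0$, $M_1$ and both sides of every original transition according to their binary expansions.

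Markings of equal value are mutually reachable, by exchanging everything into the places $p_0$ and back. So a marking of the new net is reachable exactly when its value is reachable in the old net. Each value has only finitely many representations. Reachability, coverability and boundedness are therefore preserved, and we may write all multisets in the instance as words of polynomial length.

### The program

As in [GM], tokens become pending handlers, and a transition consumes its input one handler at a time.

For a nonempty word $u=a_1\cdots a_r$, a *chain* $d+u\twoheadrightarrow e+v$ consists of $r$ rules that lead from $d$ to $e$ through fresh states. They dispatch $a_1,\dots,a_r$ in order. The last rule posts $v$, and the others post nothing.

The handlers are the places of the net and two new symbols $z,s$. The program has states $q$ and $f$, starts in $q+z+s+M_0$, and has the chains
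$$
\begin{aligned}
q+z+u&\twoheadrightarrow q+z+v &&\text{for each transition }u\to v, &&\text{(A)}\\
q+z+s+M_1&\twoheadrightarrow f+2s, && &&\text{(B)}\\
f+s&\twoheadrightarrow f+s. && &&\text{(C)}
\end{aligned}
$$
Its reachable configurations in state $q$ are exactly $q+z+s+M$, for $M$ reachable in the net. Those in state $f$ are exactly $f+2s+(M-M_1)$, for reachable $M\ge M_1$. Inside a chain, the buffer only shrinks until the last step.

**Safety, boundedness and configuration reachability.** This description gives three equivalences.

- State $f$ is reachable if and only if $M_1$ is coverable.
- The program is bounded if and only if the net is bounded.
- The configuration $f+2s$ is reachable if and only if $M_1$ is reachable.

**Fair non-termination and fair starvation.** A fair infinite run must dispatch the initially pending $s$. It therefore enters (B) and, being infinite, arrives at some $f+2s+(M-M_1)$. From then on only $s$ is dispatched, so fairness forces $M=M_1$. Conversely, if $M_1$ is reachable, the run that reaches $f+2s$ and repeats (C) is fair and starves $s$. So both properties hold exactly when $M_1$ is reachable.

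**Non-termination.** Change (A) so that it does not repost $z$. Start in $q_0+s+M_0$, where $q_0$ is a new state, and add the rule $q_0+s\to q+s+Z$ with productions $Z\to zZ\mid z$.

The first step now supplies an arbitrary positive number of copies of $z$, and every use of (A) consumes one. Any finite firing sequence of the net can still be simulated, but no run uses (A) infinitely often. An infinite run therefore exists exactly when $f$ is reachable, that is, when $M_1$ is coverable.

## 7. Proof of the theorem

For part 1, the upper bounds follow from Corollary 2 and from Lemma 6 with (F3). The lower bounds follow from Section 6 and (F1).

For part 2, the reductions to Petri net reachability are given by Corollary 2 and Lemmas 3 and 4. The converse reductions are in Section 6. All of them are polynomial-time many-one reductions, and decidability follows from (F2). $\blacksquare$

## References

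- **[AH]** M. F. Atig and P. Habermehl. On Yen's path logic for Petri nets. *RP 2009*, LNCS 5797, 51–63.
- **[BGMTZ]** P. Baumann, M. Ganardi, R. Majumdar, R. S. Thinniyam and G. Zetzsche. Checking refinement of asynchronous programs against context-free specifications. *ICALP 2023*. arXiv:2306.13058.
- **[C]** B. Courcelle. On constructing obstruction sets of words. *Bulletin of the EATCS* 44, 1991.
- **[CV]** R. Chadha and M. Viswanathan. Deciding branching time properties for asynchronous programs. *Theoretical Computer Science* 410 (2009), 4169–4179.
- **[E]** J. Esparza. Petri nets, commutative context-free grammars, and basic parallel processes. *Fundamenta Informaticae* 31, 1997.
- **[EGKL]** J. Esparza, P. Ganty, S. Kiefer and M. Luttenberger. Parikh's theorem: a simple and direct automaton construction. *Information Processing Letters* 111 (2011), 614–619.
- **[EL]** M. Emmi and A. Lal. Finding non-terminating executions in distributed asynchronous programs. *SAS 2012*.
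- **[GM]** P. Ganty and R. Majumdar. Algorithmic verification of asynchronous programs. *ACM TOPLAS* 34(1), 2012. arXiv:1011.0551.
- **[H]** P. Habermehl. On the complexity of the linear-time μ-calculus for Petri nets. *ICATPN 1997*, LNCS 1248, 102–116.
- **[JM]** R. Jhala and R. Majumdar. Interprocedural analysis of asynchronous programs. *POPL 2007*, 339–350.
- **[KO]** J. Kochems and C.-H. L. Ong. Decidable models of recursive asynchronous concurrency. arXiv:1410.8852, 2014.
- **[L]** R. Lipton. The reachability problem requires exponential space. Technical Report 62, Yale University, 1976.
- **[M]** E. W. Mayr. An algorithm for the general Petri net reachability problem. *STOC 1981*, 238–246.
- **[MTZ]** R. Majumdar, R. S. Thinniyam and G. Zetzsche. General decidability results for asynchronous shared-memory programs: higher-order and beyond. *Logical Methods in Computer Science* 18(4), 2022.
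- **[R]** C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoretical Computer Science* 6 (1978), 223–231.
- **[SV]** K. Sen and M. Viswanathan. Model checking multithreaded programs with asynchronous atomic methods. *CAV 2006*, LNCS 4144, 300–314.
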